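# Malle's Conjecture for the Edge Action of $S_4$ over Number Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_4$ act on the six edges of a tetrahedron. We prove Malle's conjecture for this permutation group over every number field, with an explicit constant and a power-saving error term that is uniform in local conditions. We deduce the conjecture for its product with any finite nilpotent group. We also count $C_2\wr S_3$-extensions by Artin conductor. Each count compares two applications of the Poisson summation formula.

## 0. Introduction

This paper takes up a counting problem that was recently solved over $\mathbb Q$ in [25]. We solve it over every number field. We also prove two further theorems which, as far as we know, are new even over $\mathbb Q$.

Suppose that $F$ is a number field and that $\Gamma\subseteq S_n$ is transitive. Write $N_F(\Gamma,X)$ for the number of degree $n$ extensions of $F$ with Galois group $\Gamma$ and discriminant of norm at most $X$. The index of a permutation is $n$ minus its number of orbits. Malle [17] conjectured that
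$$N_F(\Gamma,X)\sim c\,X^{1/a}(\log X)^{b-1}.$$
Here $a$ is the least index of a non-trivial element, and $b$ is the number of conjugacy classes of that index, up to the cyclotomic action.

The edge action of $S_4$ is the group $6T7$. Transpositions and double transpositions both have index 2, so $a=b=2$. These elements generate the group, so the inductive method of Alberts, Lemke Oliver, Wang and Wood [2] does not give an asymptotic formula. We prove (Theorem 4.2) that for every $F$ there is a $\delta>0$ with
$$N_F(6T7,X)=c\,X^{1/2}\log X+c'X^{1/2}+O(X^{1/2-\delta}),\tag{0.1}$$
where $c>0$ is an explicit Euler product. The case $F=\mathbb Q$ of (0.1) is the theorem of [25]; our proof does not use it.

We allow local conditions in (0.1), with polynomial dependence on them. As a consequence (Theorem 4.3), if $H$ is any nilpotent group of order $n$ in its regular action, then
$$N_F(6T7\times H,X)\sim c\,X^{1/(2n)}\log X,\qquad c>0.$$
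This is Malle's prediction for an infinite family of groups. The deduction follows the method of Wang [23] for $S_n\times A$; see also [18].

Altuğ, Shankar, Varma and Wilson [4] counted fields with group $D_4=C_2\wr S_2$ by the conductor of the reflection representation. We treat the next group, $C_2\wr S_3$, over every $F$ and with a power saving (Theorem 4.4).

A field of type $6T7$ has two natural parameters: the discriminant of its cubic subfield, and a conductor over that subfield. In section 2 we fix the cubic field and apply Poisson summation on square classes. A zero-density theorem makes the result useful, on average, once the conductor exceeds any small power of the discriminant. In section 3 we fix the conductor and apply Poisson summation on pairs of ternary quadratic forms. This gives a uniform power saving in the count of quartic extensions by Bhargava, Shankar and Wang [8].

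The two ranges overlap, and in section 4 we join them. Two counts are combined in similar ways in [1], [4] and [9], and the same two parameters are used in [25].

## 1. Preliminaries

Let $F$ have degree $d$ and ring of integers $\mathcal O$, and let $\rho$ be the residue of $\zeta_F$ at 1. At a finite place $v$ we write $\mathfrak p$ for the prime and $q$ for its norm, and we put $\kappa_v=1-q^{-1}$. At infinite places we put $\kappa_v=1$.

The norm of an ideal $\mathfrak a$ is $|\mathfrak a|$. The norm of the discriminant of an étale algebra $E$ over $F$ or $F_v$ is $D(E)$; all such norms are 1 at infinite places. Extensions are counted up to $F$-isomorphism. Implied constants may depend on $F$ and $\varepsilon$. The positive constants $\delta$ and $C$ depend on $F$ and may change from one statement to the next.

A *quartic field* $K$ will always be a quartic extension of $F$ with group $S_4$. A *cubic field* $k$ will be a non-normal cubic extension of $F$.

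The group $S_4$ acts on the three pairings and on the six pairs of four letters. A quartic étale algebra $E$ therefore gives algebras $E_3\subset E_6$. We have $E_6=E_3(\sqrt\alpha)$, where $\alpha$ has square norm. Conversely, a cubic étale algebra and a square class of square norm determine $E$. For a cubic field $k$, the quartic fields with $K_3\cong k$ correspond bijectively to the non-trivial classes of square norm in $k^\times/k^{\times2}$ (see [11]). Also $K\mapsto K_6$ is a bijection from quartic fields to extensions of type $6T7$.

For any $\alpha\in E_3^\times$, let $\mathfrak n(\alpha)$ be the norm to the base field of the discriminant of $E_3(\sqrt\alpha)/E_3$. That discriminant is $(\alpha)$ times a square. So if $\alpha$ corresponds to $E$, then $\mathfrak n(\alpha)=\mathfrak f(E)^2$ for an ideal $\mathfrak f(E)$. The permutation characters satisfy $\pi_6+1=\pi_3+\pi_4$, and hence
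$$D(E)=D(E_3)\,|\mathfrak f(E)|^2,\qquad D(E_6)=\bigl(D(E_3)\,|\mathfrak f(E)|\bigr)^2.\tag{1.1}$$

A *specification* $\Sigma$ consists of a finite set $S$ of places, containing those dividing $6\infty$, and a set $\Sigma_v$ of quartic étale $F_v$-algebras for each $v\in S$. For $v\notin S$ we let $\Sigma_v$ contain every algebra. The *level* $\ell$ is the product of the norms of the finite places in $S$. We write $K\in\Sigma$ if $K\otimes F_v\in\Sigma_v$ for all $v$. Define
$$m_v(w)=\sum_{E\in\Sigma_v}\frac1{|\mathrm{Aut}\,E|\,D(E_3)\,|\mathfrak f(E)|^w}.$$

Outside $S$ ramification is tame, and each conjugacy class of inertia generators has total mass $\sum|\mathrm{Aut}\,E|^{-1}=1$. For the classes $1,(12),(12)(34),(123),(1234)$, the pair $(D(E_3),|\mathfrak f(E)|)$ is $(1,1),(q,1),(1,q),(q^2,1),(q,q)$ respectively. Thus
$$m_v(w)=1+q^{-1}+q^{-2}+(1+q^{-1})q^{-w},\qquad v\notin S.\tag{1.2}$$

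We will use the following two theorems.

**Theorem 1.1** ([8], Theorem 2). *For every $v$ let $\Sigma'_v$ be a set of quartic étale algebras which, for almost all $v$, contains all those of squarefree discriminant. The number of quartic fields with $D(K)\le X$ and $K\otimes F_v\in\Sigma'_v$ for all $v$ is $(b+o(1))X$, where*
$$b=\frac\rho2\prod_v\kappa_v\sum_{E\in\Sigma'_v}\frac1{|\mathrm{Aut}\,E|\,D(E)}.\tag{1.3}$$

**Theorem 1.2** ([10], [13]). *Let $n=2$ or $3$, $Q\ge2$ and $1/2\le\sigma\le1$. Consider the unitary cuspidal representations of $\mathrm{GL}_n(\mathbb A_F)$ with central character of finite order and analytic conductor at most $Q$. Their $L$-functions have altogether $O(Q^{C(1-\sigma)+\varepsilon})$ zeros in the region $\mathrm{Re}\,w\ge\sigma$, $|\mathrm{Im}\,w|\le Q$.*

We also record a standard Tauberian estimate.

**Lemma 1.3.** *Let $\Phi(w)=\sum a(z)z^{-w}$ have non-negative coefficients and converge for $\mathrm{Re}\,w>1$. Suppose that $(w-1)\Phi(w)$ is holomorphic and bounded by $B|w|^3$ for $1-\delta\le\mathrm{Re}\,w\le2$, where $0<\delta\le1/4$. Then for $Z\ge1$,*
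$$\sum_{z\le Z}a(z)=Z\operatorname*{Res}_{w=1}\Phi+O_\delta(BZ^{1-\delta/3}).$$

*Proof.* Bound the sum above and below by smoothed sums whose cutoff has relative width $\Delta$. Move the Mellin integral to $\mathrm{Re}\,w=1-\delta$. The error is $O(BZ\Delta+BZ^{1-\delta}\Delta^{-2})$. Take $\Delta=\frac12Z^{-\delta/3}$. ∎

## 2. Counting over a fixed cubic field

Let $h(k)$ be the number of classes in $k^\times/k^{\times2}$ that have square norm and even valuation at every prime.

**Lemma 2.1.** *(a) We have $h(k)\le2\,\#\{K:K_3\cong k,\ \mathfrak f(K)\mid8\}$. Hence $\sum_{D(k)\le Y}h(k)\ll Y$.*

*(b) There are $O(h(k)|\mathfrak f|^\varepsilon)$ quartic fields with $K_3\cong k$ and $\mathfrak f(K)=\mathfrak f$. Hence there are $O(X|\mathfrak f|^{-2+\varepsilon})$ with $D(K)\le X$ and $\mathfrak f(K)=\mathfrak f$.*

*Proof.* The unit rank of $k$ exceeds that of $F$. Some non-square unit therefore has square norm, and $h(k)\ge2$. If $\alpha$ has even valuations, the discriminant of $k(\sqrt\alpha)/k$ divides 4, so $\mathfrak f\mid8$. With (1.1) and Theorem 1.1 this proves (a).

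In (b), the class $\alpha$ can have odd valuation only at primes above $\mathfrak f$. There are $O(|\mathfrak f|^\varepsilon)$ patterns of parities, and each occurs for at most $h(k)$ classes. ∎

We treat two cases together. Write $k_v=k\otimes F_v$.

*Case I.* A specification $\Sigma$ is given. Let $J$ and $J_v$ be the groups of square classes of square norm in $k$ and $k_v$. Put $z(\alpha)=|\mathfrak n(\alpha)|^{1/2}$. A class is *admissible* if its quartic algebra satisfies $\Sigma$.

*Case II.* Let $J$ and $J_v$ be the full groups of square classes, and put $z(\alpha)=|\mathfrak n(\alpha)|$. Every class is admissible, and $S$ consists of the places dividing $6\infty$.

In either case let $\Phi_k(w)=\sum z(\alpha)^{-w}$, summed over admissible $\alpha\in J$. Let $J(S)$ be the group of $\beta\in J$ with even valuations outside $S$. Let $\chi_\beta$ be the Hecke character of $k$ attached to $k(\sqrt\beta)$. The next lemma is a version of the formulas of Cohen–Thorne [11] and Alberts–O'Dorney [3].

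**Lemma 2.2.** *We have $|J(S)|\ll\ell^\varepsilon h(k)$ and*
$$\Phi_k(w)=\sum_{\beta\in J(S)}L_k(w,\chi_\beta)\,W_\beta(w),$$
*where $W_\beta$ is holomorphic and $O((\ell D(k))^\varepsilon)$ for $\mathrm{Re}\,w\ge3/4$.*

*Proof.* The Hilbert symbol is a perfect pairing on $k_v^\times/k_v^{\times2}$. For $v\nmid2\infty$ the unit classes form their own annihilator. By class field theory, $k^\times/k^{\times2}$ is discrete and cocompact in the restricted product and is its own annihilator.

Since $[k:F]$ is odd, the map $\alpha\mapsto N_{k/F}\alpha$ is an idempotent on these groups. It is self-adjoint, because $(N\alpha,\beta)_{k_v}=(N\alpha,N\beta)_{F_v}$. All the preceding statements therefore hold for its kernel too. The idempotent also shows that the classes of $k$ with even valuations everywhere number $O(h(k))$. Allowing odd valuations above $S$ costs a factor of at most $8^{|S|}\ll\ell^\varepsilon$.

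Let $\varphi_v(\alpha)$ be the local factor of $z(\alpha)^{-w}$ on admissible classes of $J_v$, and 0 on the others. The Poisson summation formula gives
$$\Phi_k(w)=\sum_{\beta\in J}\prod_v\hat\varphi_v(\beta),\qquad\hat\varphi_v(\beta)=|J_v|^{-1/2}\sum_{\alpha\in J_v}\varphi_v(\alpha)(\alpha,\beta)_v.\tag{2.1}$$
To justify this for $\mathrm{Re}\,w>1$, replace $\varphi_v$ outside a finite set by the characteristic function of the unit classes, and let that set grow.

Let $v\notin S$. Then $\varphi_v$ is invariant under unit classes, so $\hat\varphi_v$ is supported on them. Thus only $\beta\in J(S)$ occur. For these, $\hat\varphi_v(\beta)$ is the sum of $\varphi_v\chi_\beta$ over the possible sets of primes above $v$ where $\alpha$ has odd valuation. It is always $1+O(q^{-\mathrm{Re}\,w})$.

If $v$ is also unramified in $k$, we claim that
$$\hat\varphi_v(\beta)=1+q^{-w}\sum_{\mathfrak P\mid v,\ \deg\mathfrak P=1}\chi_\beta(\mathfrak P)+O(q^{-2\,\mathrm{Re}\,w}).$$
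In Case II this is clear. In Case I the possible sets are those of even total degree. A non-empty one has $z=q$ and is the complement of a single prime $\mathfrak P$ of degree one. Since $\chi_\beta$ is trivial on $F_v^\times$, its value on that set is $\chi_\beta(\mathfrak P)$. This proves the claim.

The remaining factors are bounded and lie at places dividing $\ell D(k)\infty$. Comparing Euler products gives the Lemma. ∎

**Proposition 2.3.** *There is a $\delta>0$ with the following property. In either case, the number of admissible $\alpha\in J$ that do not come from $F^\times$ and satisfy $z(\alpha)\le Z$ is*
$$R_kZ+O(B_kZ^{1-\delta}),\qquad Z\ge1,$$
*for numbers $R_k$ and $B_k\ge0$ with $\sum_{D(k)\le Y}B_k\ll\ell^2Y^{1+\varepsilon}$.*

*Proof.* Write $\beta\in J(S)$ as $\beta_0e$, where $e=N\beta$ and $\beta_0$ has square norm. In Case I we have $e=1$. In Case II the class $e$ lies in a fixed finite set. Let $\omega_e$ be the character of $F$ attached to $e$.

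If $\beta_0\ne1$, the representation induced from $\chi_\beta$ is the standard three-dimensional representation of the quartic field of $\beta_0$, twisted by $\omega_e$. It is irreducible and monomial. By [14], $L_k(w,\chi_\beta)=L(w,\pi)$ with $\pi$ cuspidal on $\mathrm{GL}_3$.

If $\beta_0=1$, then $L_k(w,\chi_\beta)=L_F(w,\omega_e)L(w,\pi)$, where $\pi$ is the dihedral cuspidal representation of $\mathrm{GL}_2$ attached to $k$, twisted by $\omega_e$.

In both situations $\pi$ and $e$ determine $(k,\beta)$, so each $\pi$ arises $O(1)$ times. Put $Q=\ell Y$. For $D(k)\le Y$, the analytic conductor of $\pi$ is $O(Q^3)$.

Fix a small $\theta>0$. By Theorem 1.2, all but $O(Q^{1/2})$ of these $L$-functions have no zero in
$$\mathrm{Re}\,w\ge1-2\theta,\qquad|\mathrm{Im}\,w|\le2Q.$$
For those without such a zero, the Borel–Carathéodory and three circles theorems give $\log L(w,\pi)=o(\log Q)$ when $\mathrm{Re}\,w\ge1-\theta$ and $|\mathrm{Im}\,w|\le Q$.

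If $\theta$ is small enough, the convexity bound gives $L(w,\pi)\ll(Q|w|)^{1/2}$ on $\mathrm{Re}\,w\ge1-\theta$ for every $\pi$. It also gives $(w-1)L_F(w,\omega_e)\ll|w|^2$. On this half-plane, then, $L(w,\pi)\ll Q^\varepsilon|w|$, apart from $O(Q^{1/2})$ exceptions which are $O(Q^{1/2}|w|)$.

Let $B_k'$ be the supremum of $|(w-1)\Phi_k(w)w^{-3}|$ on $1-\theta\le\mathrm{Re}\,w\le2$. Lemmas 2.1 and 2.2 give
$$\sum_{D(k)\le Y}B'_k\ll Q^\varepsilon(Y+Q)\ll\ell^2Y^{1+\varepsilon}.$$
Now apply Lemma 1.3.

It remains to remove the classes $e$ coming from $F^\times$. In Case I there is at most one. In Case II, if $e$ has odd valuation at a prime $\mathfrak p$ unramified in $k$, then $\mathfrak p^3\mid\mathfrak n(e)$. So there are $O(D(k)^\varepsilon Z^{1/3+\varepsilon})$ of them, and they can be absorbed in the error term. ∎

## 3. A truncated theta integral

Let $V$ be the space of pairs $x=(A,B)$ of ternary quadratic forms, with coefficients $a_{ij}$ and $b_{ij}$. Let $G$ be the image of $\mathrm{GL}_2\times\mathrm{GL}_3$ in $\mathrm{GL}(V)$. The relative invariants are the constant multiples of powers of an irreducible polynomial $\mathrm{Disc}$ of degree 12. It satisfies $\mathrm{Disc}(gx)=\det(g)\mathrm{Disc}(x)$, where $\det$ is taken on $V$. We recall two parametrizations.

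(i) Over a field of characteristic zero, the orbits with $\mathrm{Disc}\ne0$ correspond to quartic étale algebras $E$, with stabilizer $\mathrm{Aut}\,E$. The algebra $E$ is that of the scheme $A=B=0$, and $E_3$ is given by the binary cubic form $\det(sA+tB)$. See [24].

(ii) The $G(\mathcal O_v)$-orbits on $V(\mathcal O_v)$ correspond to quartic rings with a cubic resolvent, preserving discriminants and automorphism groups. If $c$ is maximal such that a ring has the form $\mathcal O_v+\mathfrak p^cR'$ for a quartic ring $R'$, then it has $1+q+\dots+q^c$ resolvents. See [6], [8] and [20].

Thus, if $x\in V(F_v)$ has algebra $E$, the cosets $G(\mathcal O_v)g$ with $gx$ integral correspond to orders in $E$ with a resolvent. Exactly one coset gives the maximal order.

Call $x\in V(F)$ *generic* if it defines a quartic field. Its stabilizer in $G(F)$ is then trivial. Choose a generic point $x_K$ for each $K$. Fix conditions at the infinite places; there are only finitely many choices.

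Let $\varphi:V(\hat{\mathcal O})\to[0,1]$ be $G(\hat{\mathcal O})$-invariant, and extend it by zero to $V(\mathbb A_f)$. Define
$$n(\varphi,X)=\sum_K\ \sum_{g\in G(\hat{\mathcal O})\backslash G(\mathbb A_f)}\varphi(gx_K).$$
Here $K$ satisfies the conditions at infinity, and we keep only the terms with $X<|\mathrm{Disc}(gx_K)|_f^{-1}\le2X$.

**Proposition 3.1.** *There are constants $c_0$ and $\delta>0$ such that, if $\varphi$ is periodic modulo a positive integer $m\le X^\delta$, then*
$$n(\varphi,X)=c_0X\int\varphi+O(X^{1-\delta}).$$

We estimate a truncated theta integral weight by weight. Such integrals are analyzed for general representations in [16], and the vanishing conditions used below are those of [7].

*Proof.* Let $G_\infty^1$ and $G(\mathbb A)^1$ be the subgroups where $|\det|=1$. The group $G_\infty^1$ acts properly on the set $|\mathrm{Disc}|_\infty\ne0$, with finitely many orbits on each level set. So there is a smooth $\psi\ge0$, compactly supported in that set, with the following property. On orbits with $1/2\le|\mathrm{Disc}|_\infty\le4$, its integral over $G_\infty^1$ is 1 if the orbit satisfies our conditions, and 0 otherwise. One obtains $\psi$ by dividing a suitable bump function by its own orbital integral.

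Let $T$ be a small power of $X$, chosen at the end. Let $\eta\ge0$ be a smooth majorant or minorant of the characteristic function of $(1,2]$. We take it to agree with that function except within $1/T$ of the endpoints, and to have $j$-th derivative $O_j(T^j)$. Put $\lambda=X^{1/(12d)}$, regarded as a scalar at infinity, and
$$\Psi=\bigl(\psi\cdot\eta(|\mathrm{Disc}|_\infty)\bigr)\otimes\varphi,\qquad\Theta(g)=\sum_{x\text{ generic}}\Psi(\lambda^{-1}gx).$$

Multiplying by positive scalars identifies $G(\mathbb A)^1$ with $G_\infty^1\times G(\mathbb A_f)$. Give $G(\hat{\mathcal O})$ volume one. Unfolding shows that
$$\int_{G(\mathbb A)^1/G(F)}\Theta(g)\,dg\tag{3.1}$$
is the sum defining $n(\varphi,X)$, with the sharp cutoff replaced by $\eta(X^{-1}|\mathrm{Disc}(gx_K)|_f^{-1})$. Since $\varphi\ge0$, it suffices to estimate (3.1) for both choices of $\eta$.

Consider the real diagonal elements $a$ that multiply $a_{ij}$ by $t^{-1}u_iu_j$ and $b_{ij}$ by $tu_iu_j$, where
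$$t\ge1,\qquad0<u_1\le u_2\le u_3,\qquad u_1u_2u_3=1.$$
Put $\|a\|=tu_3/u_1$. By reduction theory, the quotient in (3.1) is covered by a Siegel set of elements $\omega a$, with $\omega$ in a fixed compact set. The Haar measure on this Siegel set has density $\|a\|^{-2d}$ in the variable $a$. Let $\mathcal K_T$ be the image of the part where $\|a\|\le T$.

*The complement of $\mathcal K_T$.* For a coordinate $y$, write $[y]$ for $\lambda$ times the factor by which $a$ multiplies $y$. A point contributing to $\Theta(\omega a)$ lies in a fixed lattice, and each coordinate $y$ is $O([y])$ at all infinite places. So $y=0$ if $[y]$ is less than a certain constant.

A generic point cannot have $a_{11}=b_{11}=0$, since the two conics would share a rational point. It cannot have $a_{11}=a_{12}=a_{13}=0$ or $a_{11}=a_{12}=a_{22}=0$, since $\det A$ would vanish. Therefore $\Theta(\omega a)=0$ unless $[b_{11}],[a_{13}],[a_{22}]\gg1$.

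In that case $[y]\gg1$ for every $y$ other than $a_{11}$ and $a_{12}$. Moreover
$$[a_{11}]\gg\max\Bigl(t^{-2},\frac{u_1}{u_3}\Bigr)\ge t^{-1}\Bigl(\frac{u_1}{u_3}\Bigr)^{1/2},\qquad[a_{12}]\gg\max\Bigl(\frac{u_2}{u_3},\frac{u_1}{u_2}\Bigr)\ge\Bigl(\frac{u_1}{u_3}\Bigr)^{1/2}.$$
Since $\prod_y[y]^d=X$, we obtain
$$\Theta(\omega a)\ll\prod_y\max(1,[y])^d\ll X\|a\|^d.$$
The complement of $\mathcal K_T$ thus contributes
$$\ll X\int_{\|a\|>T}\|a\|^{-d}\,da\ll XT^{-1/2}.\tag{3.2}$$
Its volume is also $O(T^{-1/2})$.

*The set $\mathcal K_T$.* Here the contributing points lie in a box of side $O(\lambda T^C)$. By Hilbert's irreducibility theorem, the non-generic points form a thin set. A thin subset of $F^{12}$ has $O(\Lambda^{23d/2+\varepsilon})$ integral points in a box of side $\Lambda$ about the origin ([22], §13.1). We may therefore extend the sum $\Theta$ to all of $V(F)$, with error $O(X^{23/24+\varepsilon}T^C)$.

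Now apply Poisson summation. The zero frequency gives a constant multiple of $X\int\Psi$. The other frequencies lie in $m^{-1}$ times a fixed lattice, and at infinity they are expanded by a factor $\gg\lambda T^{-C}$. Also $\hat\Psi(\xi)\ll_j(T/|\xi_\infty|)^j$ for every $j$. These frequencies contribute $O(1)$ if $m$ and $T$ are at most a small enough power of $X$.

The archimedean factor of $\int\Psi$ is a constant plus $O(1/T)$. Altogether (3.1) equals
$$c_0X\int\varphi+O\bigl(XT^{-1/2}+X^{23/24+\varepsilon}T^C\bigr).$$
Choosing $T$ to be a small enough power of $X$ completes the proof. ∎

The same truncation gives an estimate needed for the later theorems. The counting step is a simple form of Ekedahl's sieve [12].

**Lemma 3.2.** *Let $\mathfrak b(k)$ be the product of the primes totally ramified in $k$. For $Y,Z\ge1$,*
$$\sum_{D(k)\le Y,\ |\mathfrak b(k)|\ge Z}h(k)\ll Y^{1+\varepsilon}Z^{-\delta}.$$

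*Proof.* By Lemma 2.1(a), it suffices to bound by $X^{1+\varepsilon}Z^{-\delta}$ the number of $K$ with $X<D(K)\le2X$ and $|\mathfrak b(K_3)|\ge Z$. We may assume $Z\le2X$. Use (3.1) with $\varphi=1$ and $\eta$ a majorant, keeping only the points belonging to these fields. The estimate (3.2) still applies.

On $\mathcal K_T$, after a fixed rescaling, we must count points $x\in\mathcal O^{12}$ in a box of side $\Lambda\ll\lambda T^C$. Remove from $\mathfrak b(K_3)$ the primes in a fixed finite set, and call the result $\mathfrak b$. Modulo each prime dividing $\mathfrak b$, the form $\det(sA+tB)$ is a multiple of a cube. The three coefficients of its Hessian are therefore divisible by $\mathfrak b$.

These coefficients have degree 6 in $x$. They have no common factor, since their greatest common divisor is a relative invariant. Choose two coprime integral combinations $P_1,P_2$ of them. Choose coordinates $x=(x',x_{12})$ so that $x_{12}^6$ occurs in $P_1$. The resultant $R(x')$ of $P_1,P_2$ with respect to $x_{12}$ is a non-zero polynomial, and $\mathfrak b\mid R(x')$.

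There are $O(\Lambda^{11d})$ points $x$ with $R(x')=0$. For any other $x'$ there are $O(\Lambda^\varepsilon)$ choices of $\mathfrak b$. For each choice, $x_{12}$ lies in $O(\Lambda^\varepsilon)$ classes modulo $\mathfrak b$. The number of points is thus $O(\Lambda^{11d+\varepsilon}(1+\Lambda^d/Z))$.

The number of fields is therefore
$$\ll XT^{-1/2}+X^{1+\varepsilon}T^C(X^{-1/12}+Z^{-1}).$$
Take $T$ to be a small power of $Z$. ∎

To pass from rings to fields we need a bound for the number of orders. Sharper results over $\mathbb Z$ are in [19].

**Lemma 3.3.** *Let $a_j$ be the maximum, over quartic étale $F_v$-algebras $E$, of the number of orders of index $q^j$ in $\mathcal O_E$, counted with their resolvents. Then*
$$\sum_{j\ge0}a_jq^{-15j/8}=1+O(q^{-13/12}).$$

*Proof.* We first ignore resolvents. Let $\varpi$ be a uniformizer. Given an order $R$, choose a basis $1,y_1,y_2,y_3$ of $\mathcal O_E$ such that $1$ and the $\varpi^{e_i}y_i$ form a basis of $R$. Here $e_1\le e_2\le e_3$ and $e_1+e_2+e_3=j$. There are $O(q^{2e_3})$ lattices containing 1 with these exponents. If $e_3\le2e_2$, this is $O(q^{4j/3})$.

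Otherwise put $r=e_3-2e_2>0$. Since $R$ is a ring, the coefficient of $y_3$ in each of $y_1^2,y_1y_2,y_2^2$ is divisible by $\varpi^r$. Therefore
$$R'=(\varpi^{-e_2}R\cap\mathcal O_E)+\varpi^r\mathcal O_E=\langle1,y_1,y_2,\varpi^ry_3\rangle$$
is a ring.

The ring $R'$ acts on $\mathcal O_E/R'\cong\mathcal O_v/\mathfrak p^r$. The kernel $I$ of this action is an ideal of $\mathcal O_E$ containing $\varpi^r$, and $R'=\mathcal O_v+I$. So there are at most $(4r+1)^4$ such rings.

As a map on lattices, $R\mapsto R'$ commutes with $\mathrm{GL}(\mathcal O_E/\mathcal O_v)$. This group is transitive on the target, which has at least $q^{2r}$ elements. The number of orders with the given exponents is therefore
$$\ll(j+1)^4q^{2e_3-2r}=(j+1)^4q^{4e_2},$$
and $3e_2\le j$.

Thus there are $O(1)$ orders of index $q$, and $O((j+1)^6q^{4j/3})$ of index $q^j$. This gives the estimate without resolvents. The ring $\mathcal O_v+\mathfrak p^cR$ has index $q^{3c}$ in $R$. By (ii), including resolvents multiplies our bound by at most $1+\sum_{c\ge1}2q^{c-45c/8}$. ∎

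The following sieve is modelled on that of [5].

**Proposition 3.4.** *Let $\Sigma$ be a specification of level $\ell$. The number of $K\in\Sigma$ with $D(K)\le X$ and with $\mathfrak f(K)$ supported in $S$ is*
$$bX+O(\ell X^{1-\delta}),\qquad X\ge1.$$
*Here $b$ is given by (1.3), with $\Sigma'_v=\Sigma_v$ for $v\in S$ and $\Sigma'_v=\{E:\mathfrak f(E)=1\}$ otherwise.*

*Proof.* It suffices to count fields with $X<D(K)\le2X$. Fix a small $\theta>0$. We may assume $\ell\le X^\theta$, since both the count and $bX$ are always $O(X)$.

Let $U_v\subset V(\mathcal O_v)$ consist of the points whose ring is the maximal order of an algebra in $\Sigma'_v$. It is a finite union of compact open orbits.

The Jacobian of $g\mapsto gx$ at the identity is a relative invariant of degree 12, hence a fixed non-zero multiple of $\mathrm{Disc}(x)$. For $v\nmid6$, this discriminant has valuation at most 3 on $U_v$. By Hensel's lemma, $U_v$ is periodic modulo $\mathfrak p^7$ for all $v$ outside a fixed finite set. At the remaining places there are only finitely many possible $U_v$.

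For $\mathfrak q$ squarefree and prime to $S$, let $\varphi_{\mathfrak q}$ be the characteristic function of the points of $V(\hat{\mathcal O})$ that lie in $U_v$ for finite $v\in S$ and outside $U_v$ for $v\mid\mathfrak q$. It has period $O((\ell|\mathfrak q|)^7)$. Our count equals
$$\sum_{\mathfrak q}\mu(\mathfrak q)\,n(\varphi_{\mathfrak q},X).$$

For $v\notin S$, points outside $U_v$ satisfy $\mathfrak p^2\mid\mathrm{Disc}$. Since $\mathrm{Disc}$ is irreducible, they have measure $O(q^{-2})$. Thus $\int\varphi_{\mathfrak q}\ll|\mathfrak q|^{-2+\varepsilon}$. If $\theta$ is small, Proposition 3.1 shows that the terms with $|\mathfrak q|\le X^\theta$ sum to
$$c_0X\sum_{\text{all }\mathfrak q}\mu(\mathfrak q)\int\varphi_{\mathfrak q}+O(X^{1-\delta}).$$

An order of index ideal $\mathfrak i$ in $K$ is counted by $n(\varphi_{\mathfrak q},X)$ only if $\mathfrak q\mid\mathfrak i\,\mathfrak f(K)$. This leaves $O(X^\varepsilon)$ choices of $\mathfrak q$. Let $a(\mathfrak i)$ be the multiplicative function with local values $a_j$. By Lemmas 2.1(b) and 3.3, the terms with $|\mathfrak q|>X^\theta$ contribute
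$$\ll X^{1+\varepsilon}\sum_{|\mathfrak i\mathfrak f|>X^\theta}\frac{a(\mathfrak i)}{|\mathfrak i\mathfrak f|^2}\ll X^{1-\theta/8+\varepsilon}.$$
This proves the formula with some constant, and Theorem 1.1 identifies it as $b$. ∎

We can prescribe $\mathfrak f(K)=\mathfrak f$ by adding the primes dividing $\mathfrak f$ to $S$ and shrinking the sets $\Sigma_v$. The level is then at most $\ell|\mathfrak f|$. Sum over $|\mathfrak f|$ up to a small power of $X$, and use Lemma 2.1(b) for the rest. This gives the following.

**Corollary 3.5.** *The number of quartic fields with $D(K)\le X$ is $bX+O(X^{1-\delta})$, where $b$ is given by (1.3) with no local conditions.*

## 4. The Main Theorems

We first isolate the argument that joins the two counts.

**Lemma 4.1.** *Let $a(y,z)\ge0$ be defined for positive integers $y,z$. Let $\Lambda\ge1$ and $0<\delta<1$. Suppose that for all $Y,Z\ge1$ and $\varepsilon>0$:*

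*(A) $\sum_{z\le Z}a(y,z)=R(y)Z+O(B(y)Z^{1-\delta})$, where $B(y)\ge0$ and $\sum_{y\le Y}B(y)\ll\Lambda Y^{1+\varepsilon}$;*

*(B) $\sum_{y\le Y}a(y,z)=P(z)Y+O(\Lambda z^4Y^{1-\delta})$;*

*(C) $\sum_{z\le Z}P(z)=cZ+O(\Lambda Z^{1-\delta})$.*

*Then there is a constant $c'$ such that, with $\delta'=\delta^2/16$,*
$$\sum_{yz\le T}a(y,z)=cT\log T+c'T+O(\Lambda T^{1-\delta'}),\qquad T\ge1.$$

*Proof.* Let $M(Y,Z)$ be the sum of $a(y,z)$ over $y\le Y$ and $z\le Z$. By (B) and (C),
$$M(Y,Z)=cYZ+O(\Lambda YZ^{1-\delta}+\Lambda Z^5Y^{1-\delta}).\tag{4.1}$$
By (A),
$$M(Y,Z)=Z\sum_{y\le Y}R(y)+O(\Lambda Y^{1+\varepsilon}Z^{1-\delta}).$$
Comparing these at $Z=Y^{\delta/8}$ gives
$$\sum_{y\le Y}R(y)=cY+O(\Lambda Y^{1-\delta'}).\tag{4.2}$$

Now put $Z=T^{\delta/8}$ and $Y=T/Z$. Every pair with $yz\le T$ has $z\le Z$ or $y\le Y$. By (A) and (B), the required sum is
$$T\sum_{z\le Z}\frac{P(z)}z+T\sum_{y\le Y}\frac{R(y)}y-M(Y,Z)+O(\Lambda Z^5T^{1-\delta}+\Lambda T^{1+\varepsilon}Z^{-\delta}).$$
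The comparison above in fact gives (4.2) with any saving less than $\delta^2/8$, and $Y\ge T^{7/8}$. So partial summation shows that the first two sums are $c\log Z$ and $c\log Y$, up to constants and errors $O(\Lambda T^{-\delta'})$. Finally, (4.1) gives $M(Y,Z)=cT+O(\Lambda T^{1-\delta'})$. ∎

For a specification $\Sigma$ define
$$c(\Sigma)=\frac{\rho^2}2\prod_v\kappa_v^2\,m_v(1).$$
By (1.2), the factor at $v\notin S$ is $(1-q^{-1})^2(1+2q^{-1}+2q^{-2})$. The product therefore converges absolutely. It is positive if no $\Sigma_v$ is empty.

**Theorem 4.2.** *For every number field $F$ there is a $\delta>0$ with the following property. For every specification $\Sigma$ there is a constant $c'(\Sigma)$ such that, for $T\ge1$,*
$$\#\{K\in\Sigma:D(K_6)\le T^2\}=c(\Sigma)\,T\log T+c'(\Sigma)\,T+O(\ell^2T^{1-\delta}).$$
*In particular (0.1) holds, with leading constant $\frac12c(\Sigma)$ for the specification imposing no condition.*

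*Proof.* Let $a(y,z)$ count the $K\in\Sigma$ with $D(K_3)=y$ and $|\mathfrak f(K)|=z$. By (1.1), we want its sum over $yz\le T$. We apply Lemma 4.1 with $\Lambda=\ell^2$.

Condition (A) is Case I of Proposition 2.3. For (B), apply Proposition 3.4 with $X=Yz^2$ to each of the $O(z^\varepsilon)$ ideals $\mathfrak f$ of norm $z$.

The resulting constants satisfy, by (1.1) and (1.3),
$$\sum_zP(z)z^{-w}=\frac\rho2\prod_v\kappa_v\,m_v(w).$$
The factor at $v\notin S$ is $1-q^{-3}+(1-q^{-2})q^{-w}$. So this series is $\zeta_F(w)$ times a function that is holomorphic and $O(\ell^\varepsilon)$ for $\mathrm{Re}\,w\ge3/4$. Its residue at 1 is $c(\Sigma)$. Lemma 1.3 gives (C). ∎

Now let $H$ be a nilpotent group of order $n$, acting on itself. Then $6T7\times H$ acts on $6n$ points. An element $(g,1)$ has index $n\,\mathrm{ind}(g)$. An element $(g,h)$ with $h\ne1$ has no fixed point, and so has index at least $3n$. Malle's invariants are therefore $a=2n$ and $b=2$.

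**Theorem 4.3.** *For every number field $F$ and every nilpotent group $H$ of order $n$, there is a $c>0$ such that*
$$N_F(6T7\times H,X)\sim c\,X^{1/(2n)}\log X.$$

*Proof.* Implied constants may now depend on $H$. The fields to be counted are the algebras $K_6\otimes M$, where $M/F$ is Galois with group $H$ and is linearly disjoint from the normal closure of $K$.

Such a field determines the pair $(K,M)$. Indeed, the normal closure of a point stabilizer is $S_4\times1$, and the centralizer of this subgroup is $1\times H$. We first count all pairs, disjoint or not, with
$$D(K_6\otimes M)^{1/(2n)}\le T.$$

Let $\mathfrak r$ be the product of the primes that ramify in $M$ and do not divide $6n$. There are $O(|\mathfrak r|^\varepsilon)$ fields $M$ with a given $\mathfrak r$. To see this, climb a central series of $H$ with factors of prime order. At each step two lifts differ by a character of that order unramified outside $6n\mathfrak r\infty$, and class field theory allows only $O(|\mathfrak r|^\varepsilon)$ such characters.

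For $R$ a power of 2, let $N_R(T)$ count our pairs with $R\le|\mathfrak r|<2R$. We have
$$D(K_6\otimes M)^{1/(2n)}=\gamma\,D(K_3)\,|\mathfrak f(K)|,\qquad1\le\gamma\ll|\mathfrak r|^3.$$
Here $\gamma$ is a product of local factors, each at least 1. It depends only on $M$ and on the completions of $K$ at the places dividing $6n\mathfrak r$. There are $O(R^\varepsilon)$ choices of these completions. Applying Theorem 4.2 to each gives, for $T$ exceeding a constant multiple of $R^3$,
$$N_R(T)=T(\alpha_R\log T+\beta_R)+O(R^4T^{1-\delta}),\qquad\alpha_R\ge0.\tag{4.3}$$

We claim that also
$$N_R(T)\ll T^{1+\varepsilon}R^{-\delta}.\tag{4.4}$$
At a prime dividing $\mathfrak r$, inertia is generated by some $(g,h)$ with $h\ne1$. Write $\mathfrak r=\mathfrak r_1\mathfrak r_2\mathfrak r_3\mathfrak r_4$ according to the order of $g$. The index of $(g,h)$ is at least $3n$, while $n\,\mathrm{ind}(g)$ is 0 or $2n$ when $g$ has order 1 or 2. Hence
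$$D(K_3)\,|\mathfrak f(K)|\le T\,|\mathfrak r_1|^{-3/2}|\mathfrak r_2|^{-1/2}.$$

The primes of $\mathfrak r_2\mathfrak r_3\mathfrak r_4$ ramify in $K$. So $K$ and $\mathfrak r_1$ leave $O((TR)^\varepsilon)$ choices for $M$. By Lemma 2.1, the number of $K$ with $D(K_3)|\mathfrak f(K)|\le T'\le T$ is
$$\ll T^\varepsilon\sum_{D(k)\le T}h(k)\frac{T'}{D(k)}\ll T^{2\varepsilon}T'.\tag{4.5}$$

The sum of $|\mathfrak r_1|^{-3/2}$ converges, and some $\mathfrak r_i$ has norm at least $R^{1/4}$.

- If $i=1$ or $2$, we gain a factor $R^{-1/8}$ directly.
- If $i=3$, then $\mathfrak r_3\mid\mathfrak b(K_3)$, and Lemma 3.2 gains a power of $R$ in (4.5).
- If $i=4$, then $\mathfrak r_4$ divides both $\mathfrak f(K)$ and the discriminant of $K_3$. For each $k$, this reduces our bound for the number of possible $\mathfrak f$ by a factor $O(T^\varepsilon R^{-1/4})$.

This proves (4.4).

Compare (4.3) and (4.4) at $T$ and $2T$, where $T$ is a large constant times $R^{5/\delta}$. We find that $\alpha_R,\beta_R\ll R^{-\delta/2}$. Now use (4.3) for $R\le T^{\delta/5}$ and (4.4) for larger $R$. The number of all pairs is asymptotic to $\alpha T\log T$, where $\alpha=\sum_R\alpha_R$. We have $\alpha>0$, since $H$ is a Galois group over $F$ by Shafarevich's theorem ([21], Theorem 9.6.1).

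It remains to discard the pairs that are not disjoint. The same estimates show that the pairs with $|\mathfrak r|\ge R_0$ have limiting proportion $O(R_0^{-\delta/2})$. So we may fix $M$.

The only non-trivial nilpotent quotient of $S_4$ is given by the sign. If $K$ and $M$ are not disjoint, the quadratic resolvent of $K$ therefore lies in $M$. Then $K$ cannot be unramified with odd Frobenius at any prime that splits completely in $M$. By Theorem 4.2, each such condition at a place $v\nmid6$ multiplies the density by
$$1-\frac1{2(1+2q^{-1}+2q^{-2})}\le\frac34.$$
We may impose arbitrarily many of these conditions. Since $\gamma\ge1$, these pairs number $o(T\log T)$. ∎

We turn to sextic extensions $L/F$ with group $C_2\wr S_3$. If $k$ is the cubic subfield, then $D(L)/D(k)$ is the norm of the Artin conductor of the three-dimensional reflection representation. Write $\mathrm{cond}$ for the corresponding local norm, and put
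$$m_v^*=\frac1{48}\sum_{\phi:\,\mathrm{Gal}(\overline F_v/F_v)\to C_2\wr S_3}\frac1{\mathrm{cond}(\phi)}.$$

**Theorem 4.4.** *For every number field $F$ there are constants $c'$ and $\delta>0$ such that the number of sextic $C_2\wr S_3$-extensions with $D(L)/D(k)\le T$ is*
$$\Bigl(\frac{\rho^2}2\prod_v\kappa_v^2\,m_v^*\Bigr)T\log T+c'T+O(T^{1-\delta}).$$

*Proof.* We first count all $L=k(\sqrt\alpha)$ with $\alpha$ not coming from $F^\times$. Let $a(y,z)$ count those with $D(k)=y$ and $|\mathfrak n(\alpha)|=z$, so that $D(L)/D(k)=yz$. Condition (A) of Lemma 4.1 is Case II of Proposition 2.3.

Write $\alpha=\alpha_0e$ with $e=N\alpha$. This identifies our fields with pairs $(K,e)$, where $K$ is a quartic field and $e\in F^\times/F^{\times2}$.

Fix $\mathfrak n(\alpha)=\mathfrak n$. Outside $6\mathfrak n$, the condition on the pair is that $e$ has even valuation and $\mathfrak f(K)$ is trivial. So there are $O(|\mathfrak n|^\varepsilon)$ possibilities for $e$ and $\mathfrak f(K)$, and $|\mathfrak f(K)|\ll|\mathfrak n|$. For each possibility, the fields $K$ are counted by Proposition 3.4 with level $O(|\mathfrak n|)$. This proves (B), and gives
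$$\sum_zP(z)z^{-w}=\frac\rho2\sum_{e\in F^\times/F^{\times2}}\prod_v\mu_v(e),\qquad\mu_v(e)=\kappa_v\sum_E\frac{|\mathfrak n(\alpha_Ee)|^{-w}}{|\mathrm{Aut}\,E|\,D(E_3)}.$$
Here $\alpha_E$ is the class attached to $E$.

For $v\nmid6\infty$, the tame calculation that gave (1.2) shows that
$$\mu_v(e)=\begin{cases}1-q^{-3}+(1-q^{-2})q^{-2w},&v(e)\text{ even},\\ \kappa_v\bigl((1+q^{-1})^2q^{-w}+q^{-3w}\bigr),&v(e)\text{ odd}.\end{cases}$$

Apply Poisson summation to the sum over $e$, as in (2.1). We obtain a finite sum over characters $\omega$ of $F$ with $\omega^2=1$. For $\mathrm{Re}\,w\ge3/4$, the local factors outside $6\infty$ are $1+\omega(\mathfrak p)q^{-w}+O(q^{-3/2})$. Each term is thus $L_F(w,\omega)$ times a bounded holomorphic function, and only $\omega=1$ gives a pole.

We have $|F_v^\times/F_v^{\times2}|=4/|2|_v$. By the product formula, each normalizing factor $|F_v^\times/F_v^{\times2}|^{-1/2}$ may be replaced by $1/2$. Since $C_2\wr S_3\cong S_4\times C_2$, the residue is $\frac12\rho^2\prod_v\kappa_v^2m_v^*$. Lemma 1.3 gives (C), and Lemma 4.1 applies.

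The group of $L$ is all of $C_2\wr S_3$ unless $e$ is trivial or is the discriminant class of $k$. If $e$ is trivial, then $D(L)/D(k)=D(K)$. By Corollary 3.5, removing these fields changes only $c'$.

In the other case the reflection representation has determinant one. Every ramified prime not dividing 6 then has conductor exponent 2. Up to bounded factors, write $D(k)=ub^2$ with $b=|\mathfrak b(k)|$. Let $f_0$ be the norm of the part of $\mathfrak f(K)$ prime to the discriminant of $k$. Then $uD(k)f_0^2\ll T$. By Lemma 2.1, each $k$ contributes
$$\ll T^\varepsilon h(k)\Bigl(\frac T{uD(k)}\Bigr)^{1/2}$$
fields, and only $D(k)\ll T$ can occur.

The terms with $u>T^{1/4}$ sum to $O(T^{7/8+\varepsilon})$. Those with $b>T^{1/8}$ sum to $O(T^{1-\delta})$ by Lemma 3.2. The others have $D(k)\ll T^{1/2}$ and sum to $O(T^{3/4+\varepsilon})$. This completes the proof. ∎

*Remarks.* (1) We have $m_v^*=5/12$ at real places and $m_v^*=1/48$ at complex places. By Kedlaya's mass formula [15], $m_v^*=1+2q^{-1}+4q^{-2}+3q^{-3}$ at every finite place.

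(2) Our results do not cover the regular action of $S_4$. For that ordering the saving in Lemma 3.2 would have to exceed $Z^{2/3}$, and our argument gives only a small power.
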